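\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}

\def\Oh{\mathcal{O}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\sel}{\mathsf{select}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\thin}{\mathsf{thin}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\ua}{\mathcal{U}}
\def\mysubsubsection#1{\medbreak\noindent\textbf{#1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf Merging de Bruijn graphs and Wheeler graphs\\ in linear time and sublinear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large succinct indexes are often built by merging smaller ones, and the working space of the merge limits how large they can be. In the first part of the paper we show that two succinct {\em de Bruijn graphs} of order $k$, with $n$ nodes and $m$ edges in total, can be merged in $\Oh(m)$ time and $\Oh(n/\log^{1/12}n)$ bits of working space. The input is read-only and the output is written sequentially. The algorithm of Egidi, Louza and Manzini takes $\Oh(mk)$ time and $4n$ bits. We also prove that in this setting linear time requires $\Omega(n/\log^3 n)$ bits, so only the exponent of the logarithm can be improved. In the second part we obtain the same upper bounds for merging two {\em Wheeler graphs} whose union has a Wheeler order compatible with the input orders. The previous bounds were $\Oh(n^2)$ time with $4n+o(n)$ bits, and $\Oh(m\log n)$ time with $\Oh(m)$ words. Like its predecessors, our algorithm may collapse equivalent nodes. We show that some such freedom is needed: under the Strong Exponential Time Hypothesis, deciding whether the compatible order itself exists takes essentially quadratic time.
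\end{abstract}

\section{Introduction}

A succinct index can be far smaller than the memory needed to build it from scratch. One remedy is to index parts of the data separately and to merge the results. The cost of this approach is measured by the time of the merge and by its {\em working space}, the memory it uses besides the input and the output.

In the first part of the paper we consider {\em de Bruijn graphs} in the BOSS representation of Bowe et al.~\cite{BOSS}. Let the two input graphs have order $k$, a total of $n$ nodes and $m$ edges, and an alphabet of size $\sigma$. Muggli et al.~\cite{MAB} merge them in $\Oh(mk)$ time and $2(m\log\sigma+m+n)$ bits. Egidi, Louza and Manzini~\cite{ELM} adapt the BWT merging of Holt and McMillan~\cite{HM} and reduce the space to $4n$ bits plus $\Oh(\sigma)$ words, with the same running time. More recently, Alanko et al.~\cite{ADMP} have used merging for set operations on the closely related spectral BWT, and to build it for very large datasets.

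We present an algorithm that runs in $\Oh(m)$ time for every $k$ and uses $\Oh(n/\log^{1/12}n)$ bits. As in~\cite{ELM}, we assume that $\sigma$ is polylogarithmic. The space is less than what is needed to store how the nodes of the two graphs interleave. Our algorithm stores only a sparse sample of this information, and rebuilds the rest a portion at a time with word-parallel operations. It extends to colored and to variable order graphs. We then show that its space is close to optimal: an algorithm that takes time $T$, uses $M$ bits and writes its output sequentially must have $TM=\Omega(n^2/\log^3n)$ in the worst case, already for $\sigma=5$. The space needed for merging in linear time is therefore $n/\log^{\Theta(1)}n$.

In the second part of the paper we turn to {\em Wheeler graphs}~\cite{GMS}, seen as automata. Egidi et al.~\cite{ELM} give an algorithm that either returns a Wheeler automaton for the union of the two input languages, or reports that the union automaton has no Wheeler order compatible with the input orders. It takes $\Oh(n^2)$ time and $4n+o(n)$ bits. The partition refinement algorithm of Becker et al.~\cite{BCC}, run on the union automaton, gives this guarantee in $\Oh(m\log n)$ time, but with $\Oh(m)$ words. We give it in $\Oh(m)$ time and $\Oh(n/\log^{1/12}n)$ bits.

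All three algorithms may collapse states, so none of them decides whether the compatible order exists. That question is solved in~\cite{ELM} in quadratic time via 2-SAT. We prove that the quadratic bound is essentially optimal under the Strong Exponential Time Hypothesis (SETH), even for acyclic automata over two letters.

We do not determine the exponent of the logarithm in the space bound, and the gain over $\Oh(n)$ bits relies on table lookups and is asymptotic only. Nor do we address the more general problem, posed in~\cite{ELM}, of finding a Wheeler automaton for the union language whenever one exists. See~\cite{BCK,BCPP} for algorithms, not designed for small space, that recognize Wheeler languages and build their automata from a DFA.

\section{Background and notation}\label{s:notation}

Let $\Sigma=\{1,\ldots,\sigma\}$ and let $\$$ be a symbol smaller than those in $\Sigma$. We write $\prec$ for the lexicographic order. The number of occurrences of $c$ in $s[1,i]$ is $\rank_c(s,i)$, and the position of the $i$-th occurrence is $\sel_c(s,i)$. We use the word RAM with words of $\Theta(\log n)$ bits and assume $\sigma=\log^{\Oh(1)}n$. The input is read-only and, unless we say otherwise, the output is write-only. All our algorithms are deterministic.

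\subsection{de Bruijn graphs}

Take a collection of strings over $\Sigma$ and prepend $\$^k$ to each. Its de Bruijn graph of order $k$ has a node for each distinct $k$-mer. Each distinct $(k+1)$-mer gives an edge from its length-$k$ prefix to its length-$k$ suffix, labeled with its last symbol. The nodes are sorted colexicographically, so $\$^k$ comes first. The BOSS representation~\cite{BOSS}, in the form used in~\cite{ELM}, consists of three arrays:
\begin{enumerate}
\item $W$ lists, node by node, the sorted labels of the outgoing edges, with a single $\$$ for a node that has none;
\item $W^-$ marks, for each node other than $\$^k$, the incoming edge with the smallest source;
\item $\last$ marks the last entry of each node.
\end{enumerate}
Merging means computing the arrays $W_{01},W^-_{01},\last_{01}$ of the union of two collections from the arrays of each collection.

\subsection{Wheeler graphs}

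An {\em automaton} is an NFA without $\epsilon$-transitions whose initial state $s$ is its only state of in-degree zero, and in which each state lies on a path from $s$ to a final state.

\begin{definition}
A {\em Wheeler automaton} is an automaton with a total order on its states such that $s$ is the smallest and, for all edges $(u,v)$, $(u',v')$ with labels $c$, $c'$,
\begin{subequations}
\begin{align}
c<c' &\;\Longrightarrow\; v<v', \label{eq:wA}\\
(c=c')\wedge(u<u') &\;\Longrightarrow\; v\le v'. \label{eq:wB}
\end{align}
\end{subequations}
\end{definition}

By~\eqref{eq:wA} all edges entering a state $v$ have the same label $\lambda(v)$. The succinct representation~\cite{GMS} has a string $L$ listing the sorted outgoing labels of each state, and bitvectors $O$ and $I$ in which each out-degree, respectively in-degree, $d$ is written as $0^d1$. One more bitvector marks the final states. Sorting $L$ stably puts the edges in the order of their targets, which is the order used by $I$. Since edges with the same label do not cross, $m=\Oh(\sigma n)$; this holds for de Bruijn graphs too.

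\subsection{Access to the input}\label{s:access}

For a de Bruijn graph we let $L$ be the string of pairs $(W[i],W^-[i])$. We identify the pair $(c,1)$ with $c$, and place all other pairs after $\sigma$. As usual, both succinct representations include directories of $o(m)$ bits for constant time navigation. We assume that the bitvectors support $\rank$ and $\sel$, and that $L$ is stored as a multiary wavelet tree~\cite{FMMN}, with the following parameters. Let
$$
r=2^{\lceil(\log\log n)/4\rceil},\qquad b=\lceil\log^{3/4}n\rceil ,
$$
and write each symbol with $D=\Oh(1)$ digits in base $r$. For each sequence $\pi$ of fewer than $D$ digits, the packed string $L_\pi$ lists the next digit of the entries of $L$ that start with $\pi$. The rank directory of $L_\pi$ stores the counts of all digits at the boundaries of superchunks of $\Theta(\sigma\log^3n)$ digits and, relative to these, at the boundaries of chunks of $b$ digits.

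In constant time we can then read $b$ consecutive digits, compute a rank, or obtain the {\em mask} of a range of $L_\pi$, that is, the $r$-bit set of the digits occurring in it. The mask of a range inside a superchunk is found by table lookups on two vectors of relative counts and two partial chunks, each of $o(\log n)$ bits. For sequences of whole superchunks we build in $\Oh(m)$ time a sparse table of masks; it takes $\Oh(n/\log n)$ bits of our working space.

If $\sigma$ is constant the wavelet tree is just the plain array. The directories can then be built in linear time in $\Oh(n\log\log n/\sqrt{\log n})$ bits. Hence for constant alphabets our linear time results hold even if only the plain arrays are given.

\section{Merging Wheeler pseudoforests}\label{s:forest}

Both our algorithms keep one incoming edge per node and then compare the strings spelled backwards by these edges. In this section we solve that common problem.

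\subsection{Pseudoforests and cuts}

\begin{definition}[cf.~\cite{ACC}]
In a {\em Wheeler pseudoforest} the nodes are $1,2,\ldots$, and each node $x$ has a label $\lambda(x)$ and a parent $p(x)$. Node $1$, the {\em root}, has $\lambda(1)=\$$ and $p(1)=1$. The other labels are in $\Sigma$, and the pairs $(\lambda(x),p(x))$ are lexicographically nondecreasing in $x$. The {\em string} of $x$ is the infinite sequence $\str(x)=\lambda(x)\lambda(p(x))\lambda(p^2(x))\cdots$.
\end{definition}

Induction on the length of prefixes shows that $\str(1)\preceq\str(2)\preceq\cdots$.

We use three pseudoforests. In a de Bruijn graph we select the edges marked in $W^-$. In a Wheeler automaton we select for each state $x\ne s$ the edge from its smallest predecessor $p^-(x)$, or else the edge from its largest predecessor $p^+(x)$. Both choices are valid, since by~\eqref{eq:wB} states $x<y$ with the same label have $p^+(x)\le p^-(y)$.

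Let $H$ be the bitvector marking the selected entries in the stably sorted $L$. We never store it. For a de Bruijn graph it is a run of ones followed by a run of zeros, and for an automaton it marks the first, or the last, zero of each run in $I$. So $\rank$ on $H$ takes constant time, and any part of $H$ can be generated by a scan. Let $\out(i)$ be the number of entries of $L$ belonging to the first $i$ nodes, and $C[c]$ the number of entries smaller than $c$. The number of nodes $x$ with $(\lambda(x),p(x))\le(c,i)$ is
\begin{equation}\label{eq:f}
f_c(i)=1+\rank_1\bigl(H,\;C[c]+\rank_c(L,\out(i))\bigr).
\end{equation}

We are given $q=\Oh(1)$ pseudoforests $T_1,\ldots,T_q$ of this kind, whose sizes form the vector $\nu$. For a vector $z$ let $|z|=\sum_g z_g$. In this section $n=|\nu|$ and $m$ is the total length of the strings $L$; note that $n\le m+q$.

A {\em cut} is an integer vector $z$ with $0\le z\le\nu$. Node $x$ of $T_g$ is to the {\em left} of $z$ if $x\le z_g$, and to its {\em right} otherwise. A {\em chain} is a set of cuts that contains $0$ and $\nu$ and is totally ordered componentwise. Its {\em blocks} are the sets of nodes between consecutive cuts.

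Group the nodes of all pseudoforests by the first $h$ symbols of their strings, and sort the groups. They are the blocks of a chain $K_h$, and we call them {\em $h$-blocks}. We have $\{0,\nu\}=K_0\subseteq K_1\subseteq\cdots$ and $|K_h|\le n+1$. The {\em level} of a cut is the least $h$ such that it belongs to $K_h$. Our goal is to list the cuts of $K_k$ in increasing order, for a given $k$.

Let $F_c(z)$ be the cut obtained by applying to each $z_g$ the function $f_c$ of $T_g$, and let
$$F(R)=\{0\}\cup\{F_c(z)\mid c\in\Sigma,\ z\in R\}.$$
The next lemma restates the iteration of~\cite{HM,ELM}.

\begin{lemma}\label{l:F}
For every $h\geq 0$ it is $F(K_h)=K_{h+1}$.
\end{lemma}

\begin{proof}
For a string $\alpha$ of length $h$, let $z_\alpha$ be the cut having to its left the nodes whose length-$h$ prefix is $\preceq\alpha$. Then $K_h$ consists of $0$ and the cuts $z_\alpha$. A node is to the left of $F_c(z_\alpha)$ iff its label is smaller than $c$, or its label is $c$ and its parent is to the left of $z_\alpha$. Hence $F_c(z_\alpha)=z_{c\alpha}$. The cut $F_c(0)$ has to its left the nodes with label smaller than $c$, so it is in $K_1\subseteq K_{h+1}$. Finally, $z_{\$\alpha}=(1,\ldots,1)=F_1(0)$.
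\end{proof}

Once two consecutive chains are equal, so are all later ones. Thus all levels are smaller than $n$, and the blocks of $K_n$ are the classes of nodes with equal strings.

\subsection{Phase 1: Enumerating the cuts}

We first generate the cuts in no particular order. We follow the enumeration of right-maximal substrings of Belazzougui et al.~\cite{BCKM}. The linear bounds known for strings do not carry over directly: on pseudoforests, trying every label that leaves an interval can cost $\Omega(n\sigma)$~\cite{ACC}, and the known way to keep the stack short needs subtree weights that shrink along a path, whereas here an interval can have more children than nodes.

Call a string $\alpha$ of length $h$ {\em branching} if the $h$-block with prefix $\alpha$ splits into $d\ge2$ blocks of $K_{h+1}$, its {\em sub-blocks}. Its {\em descriptor} is the list $z^0<\cdots<z^d$ of the cuts delimiting them. The inner cuts $z^1,\ldots,z^{d-1}$ have level $h+1$, and each cut of positive level is an inner cut of exactly one descriptor. So the descriptors have total length at most $3n$, and each has length $\Oh(\sigma)$.

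If $c\alpha$ is branching, then $c\neq\$$ and $\alpha$ is branching. Moreover, the descriptor of $c\alpha$ is $F_c(z^0),\ldots,F_c(z^d)$ with repetitions removed. The branching strings therefore form a tree, whose root is the empty string with descriptor $K_1$. To {\em expand} a string is to compute the descriptors of its children from its own. We do so by a range intersection on the wavelet tree, in the style of~\cite{GNP}.

\begin{lemma}\label{l:expand}
Expanding every branching string once takes $\Oh(m)$ time in total.
\end{lemma}

\begin{proof}
Say that a block {\em meets} a digit sequence $\pi$ if one of its nodes has an entry of $L$ starting with $\pi$. To expand $\alpha$ we descend the $q$ wavelet trees together, carrying a list of sub-blocks, each with its $q$ ranges in the strings $L_\pi$. At the root the list contains all sub-blocks of $\alpha$.

At node $\pi$ we compute the mask of each listed sub-block, as the union of $q$ masks. One scan of these gives the set $J$ of digits that occur in at least two of them. For each listed sub-block and each digit $a\in J$ in its mask, we map its ranges by $\rank_a$ and append it to the list of $\pi a$. Thus we visit $\pi a$ iff at least two sub-blocks meet it, and its list consists of those sub-blocks.

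If $c\alpha$ is branching, at least two sub-blocks meet $c$, so the leaf $c$ is visited. There~\eqref{eq:f} gives $F_c(z^{i-1})$ and $F_c(z^i)$ for each listed sub-block $i$, and for the unlisted ones these two cuts are equal. From this we see whether $c\alpha$ is branching and obtain its descriptor.

The time is proportional to the total length of the lists. The lists at the root have total length $\Oh(n)$. Fix a nonempty $\pi$, and let $m_\pi$ be the number of entries starting with $\pi$. The blocks of $K_0,\ldots,K_n$ that meet $\pi$ form a tree under refinement, with at most $m_\pi$ leaves. The list built at $\pi$ for $\alpha$ consists of the children of $\alpha$'s block in this tree, and is built only if there are at least two. Hence the lists at $\pi$ have total length at most $2m_\pi$. Since $\sum_\pi m_\pi\le Dm$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:enum}
The cuts of $K_n$ can be enumerated, each once and with its level, in $\Oh(m)$ time and $\Oh(\sigma^2\sqrt n)$ words besides the structures of Section~\ref{s:access}.
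\end{lemma}

\begin{proof}
Let $\Lambda=\lceil\sqrt n\,\rceil$. We work in rounds. At the start of a round we hold the descriptors of all branching strings of some length $h$; initially $h=0$. We visit their descendants depth-first down to length $h+2\Lambda$, and sum the sizes of the descriptors for each length. Some length $h'\in(h+\Lambda,h+2\Lambda]$ has a sum of at most $3n/\Lambda$. A second visit reports the inner cuts of the strings with length in $[h,h')$, and saves the descriptors of length-$h'$ strings for the next round. We stop when none is saved.

Each string is expanded $\Oh(1)$ times, and there are $\Oh(n/\Lambda)$ rounds, each with $\Oh(\Lambda)$ overhead. The stack has depth $2\Lambda$ and holds at most $\sigma$ descriptors per level.
\end{proof}

To put the cuts in order we use the following encoding. Given a chain, let $P_0$ be the bitvector with ones at the positions $|z|$, and for $g=1,\ldots,q$ let $P_g$ have ones at the positions $|z|+z_g$. These quantities are at most $2n$ and strictly increase along the chain. So the $i$-th ones of $P_0,\ldots,P_q$ determine its $i$-th cut. This already gives a simple algorithm.

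\begin{lemma}\label{l:trade}
If $\sigma$ is constant, for any $1\le\tau\le n$ we can list $K_k$ in order in $\Oh(\tau m)$ time and $\Oh(n/\tau+\sqrt n\log n)$ bits.
\end{lemma}

\begin{proof}
Scan the $q+1$ bitvectors of $K_k$ together, keeping in memory a $1/\tau$ fraction of each. When a fraction is used up, fill the next one with a run of Lemma~\ref{l:enum}. Masks are obtained from $\Oh(1)$ ranks, so the sparse table is not needed.
\end{proof}

In the next two phases we reach $o(n)$ bits with only $\Oh(1)$ enumerations.

\subsection{Phase 2: Sampling the cuts}

Let $t=\lfloor\log^{1/6}n\rfloor$. We choose a chain $S$, the {\em sample}, and a number $j<2t$. If $k<2t$ we take $S=K_0$ and $j=k$. Otherwise we use one enumeration to find $j\in[t,2t)$ such that at most $n/t$ cuts have a positive level congruent to $k-j$ modulo $t$. We let $S$ consist of $K_0$ and of those among these cuts whose level is at most $k-j$. Define
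$$
R_0=S,\qquad R_{i+1}=S\cup F(R_i).
$$

\begin{lemma}\label{l:sample}
It is $R_0\subseteq R_1\subseteq\cdots\subseteq R_j=K_k$.
\end{lemma}

\begin{proof}
The inclusions hold because $F$ is monotone. By Lemma~\ref{l:F} and induction, $R_i\subseteq K_{k-j+i}$, so $R_j\subseteq K_k$. Conversely, by Lemma~\ref{l:F} a cut of level $h+1$ is $F_c(z)$ for some $z\in K_h$, and $z$ has level exactly $h$. Take a cut of level $h\le k$, and let $h'\le h$ be the largest sampled level, counting $0$ as sampled. The cut is obtained from a cut of $S$ by $h-h'$ applications of maps $F_c$. If $h\ge k-j$ then $h'=k-j$, and otherwise $h-h'<t\le j$. In both cases $h-h'\le j$, so the cut is in $R_j$.
\end{proof}

\subsection{Phase 3: Listing the cuts in order}

The chains $R_i$ are too large to be stored. However, to sort a small set of nodes we only need the cuts that separate their ancestors.

Write $x<_Ry$ if some cut of $R$ has $x$ to its left and $y$ to its right. From the definition of $F$, for any chain $R$,
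\begin{equation}\label{eq:sep}
x<_{F(R)}y\iff \lambda(x)<\lambda(y)\ \text{ or }\ \bigl(\lambda(x)=\lambda(y)\neq\$\ \text{ and }\ p(x)<_Rp(y)\bigr).
\end{equation}
For a set of nodes $A$ and a chain $R\supseteq K_1$, let $\thin(R,A)$ consist of $K_1$ and of the cuts that end a block of $R$ containing a node of $A$. It has at most $|A|+\sigma+2$ cuts, and it separates the same pairs of nodes of $A$ as $R$ does.

Split the range $[0,n]$ into $t$ windows of nearly equal length. With one enumeration we find, for each window, the first and the last cut of $K_k$ whose norm $|z|$ lies in it. Fix a window containing some cut, call these two cuts $z$ and $z'$, and let $A$ be the set of the $\Oh(n/t)$ nodes between them. Define
\begin{equation}\label{eq:thin}
R'_0=S,\qquad R'_{i+1}=S\cup\thin\bigl(F(R'_i),\,p^{\,j-i-1}(A)\bigr)\qquad(0\le i<j).
\end{equation}
Since $|p(X)|\le|X|$ for every set $X$, all sets $p^i(A)$ and all chains $R'_i$ have size $\Oh(n/t)$.

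\begin{lemma}\label{l:window}
The chains $R'_j$ and $K_k$ have the same cuts strictly between $z$ and $z'$.
\end{lemma}

\begin{proof}
We claim that $R'_i\subseteq R_i$, and that $<_{R'_i}$ and $<_{R_i}$ agree on $p^{\,j-i}(A)$. This is trivial for $i=0$, and the inclusion clearly passes from $i$ to $i+1$. Let $x,y\in p^{\,j-i-1}(A)$. Their parents are in $p^{\,j-i}(A)$, so by~\eqref{eq:sep} and induction $x<_{F(R'_i)}y$ iff $x<_{F(R_i)}y$. Thinning does not change this relation, and adding $S$ on both sides proves the claim.

By Lemma~\ref{l:sample}, $R'_j$ is a subset of $K_k$ that separates the same pairs of nodes of $A$. A cut of $K_k$ strictly between $z$ and $z'$ is the only cut of $K_k$ separating two adjacent blocks contained in $A$. Hence it belongs to $R'_j$.
\end{proof}

We process the windows in order, and for each we output $z$, the cuts given by Lemma~\ref{l:window}, and $z'$ if it differs from $z$. We recompute each set $p^i(A)$ from $A$ when we need it, so that only $\Oh(1)$ sets and chains are stored at any time. Over all windows we perform $\Oh(t^3)=\Oh(\sqrt{\log n})$ {\em passes}. A pass computes either $p(X)$ from $X$, or one step of~\eqref{eq:thin}.

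\subsection{Implementation details and analysis}\label{s:impl}

It remains to store the sets and chains in $\Oh(n/\sqrt t)$ bits, and to perform a pass in $\Oh(m/\sqrt{\log n})$ time.

\mysubsubsection{Scanners}
A {\em scanner} is a deterministic machine with a state of $\Oh(\log^{1/4}n)$ bits, $\Oh(1)$ counters, and $\Oh(1)$ one-way input and output tapes over an alphabet of size $\Oh(r)$. In one step it may read or write one symbol per tape, and increment, decrement or test for zero its counters. The effect of $b$ steps depends only on the state, on the next $b$ symbols of each input, and on the counters truncated at $b+1$. This is $o(\log n)$ bits. So $b$ steps can be simulated by one lookup in a table that takes $n^{o(1)}$ space and time to build.

We connect scanners by buffers of $\Oh(b)$ symbols, and advance a scanner by $b$ steps at a time once enough input is available or its input has ended. Each pass will use polylogarithmically many scanners, making $\Oh(rm)$ steps in total. It therefore takes $\Oh(rm/b)=\Oh(m/\sqrt{\log n})$ time. The routing of packed data through a wavelet tree used below is borrowed from fast wavelet tree construction~\cite{BGKS,MNV}.

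\mysubsubsection{Storage}
A set of nodes is represented by $q$ bitvectors. A chain is represented by its {\em code}: for each block in order we write $1^{\Delta_1}\cdots q^{\Delta_q}\#$, where $\Delta_g$ is the number of its nodes from $T_g$. The words we store have length $\Oh(n)$ and $\Oh(n/t)$ runs. We divide a word into pieces of $u=\lceil\sqrt t\,\rceil$ symbols. For a constant piece we store a flag and one symbol, and for any other piece a flag and all its symbols. This takes $\Oh(n/u+un/t)=\Oh(n/\sqrt t)$ bits, kept in a linked list of machine words. Scanners compress and decompress in $\Oh(1)$ steps per symbol. To read a word from $\sigma$ given positions, we first run the decompressor once and save its configuration at each of them.

The code of $S$ is built from its bitvectors $P_0,\ldots,P_q$. One enumeration marks in a directory the $u$-bit pieces that contain a one. After building a rank structure on the directory, a second enumeration fills in the marked pieces. A scan then gives the cuts of $S$ in order. This is done once, in $\Oh(m)$ time and $\Oh(n/\sqrt t)$ bits.

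\mysubsubsection{Computing $p(X)$}
We treat each pseudoforest separately and go up its wavelet tree. The scanner at leaf $c$ reads the parts of $H$ and of $X$ relative to label $c$. It writes one bit per entry $c$ of $L$, which is $1$ iff that entry is the selected edge of a node of $X$. At an inner node $\pi$ there is a scanner for each digit $a$. It reads $L_\pi$, writes the next bit from child $\pi a$ at each occurrence of $a$, and writes $0$ elsewhere. The OR of these $r$ streams, taken $b$ bits at a time, is the stream of $\pi$. At the top we have one bit per entry of $L$. A last scanner reads $O$ or $\last$ and takes the OR of the bits of each node; it also keeps the root if it was in $X$. The number of steps is $\Oh(rDm)$.

\mysubsubsection{Computing $\thin(F(R),X)$}
A first scanner reads the code of $R$ and the bitvectors $O$ or $\last$. It replaces each symbol $g$ by one copy of $g$ for each entry of $L$ of the corresponding node. The resulting word goes down the wavelet trees. The scanner for $\pi a$ reads the word of $\pi$ and the $q$ strings $L_\pi$. For each symbol $g$ it reads the next digit from the string of $T_g$, and keeps $g$ iff that digit is $a$. It keeps a $\#$ only if it has kept some symbol $g$ since the previous $\#$. Thus the word of a nonempty $\pi$ has length at most $2m_\pi$, and the number of steps is again $\Oh(rDm)$.

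At each leaf $c\in\Sigma$ one more filter of the same kind keeps the entries marked in $H$. Its output is the part of the code of $F(R)$ that describes the nodes with label $c$. The next scanner reads this word and the corresponding part of $X$, and counts the symbols $g$ in $q$ counters. At the end of each block containing a node of $X$, and at the end of the word, it empties the counters, if any is nonzero, by writing $1^{\Delta_1}\cdots q^{\Delta_q}\#$. Each leaf compresses and stores its own output. The code of $\thin(F(R),X)$ is $12\cdots q\#$ followed by these $\sigma$ outputs.

\mysubsubsection{Adding the sample}
The two chains to be united in~\eqref{eq:thin} are subsets of $K_k$, so their cuts are comparable. For each of them a scanner keeps in $q$ counters the difference between its next cut and the last cut written. For $g=1,\ldots,q$ it decrements the two $g$-th counters together, writing $g$ each time, until one of them is zero. It then writes $\#$, having reached the smaller of the two cuts, and reloads each vector that became zero. This takes $\Oh(n)$ steps.

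\medbreak
Finally, for each window a scanner with preloaded counters writes the bitvectors of $A$. Another one skips the first $|z|$ node symbols in the code of $R'_j$, counting those of each pseudoforest. We then decode the $\Oh(n/t)$ symbols of the window one at a time. Altogether we use $\Oh(1)$ enumerations, $\Oh(\sqrt{\log n})$ passes and $\Oh(n)$ further time. We have proved the following.

\begin{theorem}\label{t:core}
For any $k$, the cuts of $K_k$ can be listed in increasing order in $\Oh(m)$ time using $\Oh(n/\log^{1/12}n)$ bits of working space.\qed
\end{theorem}

The listing can be suspended and resumed, so a constant number of listings can run side by side.

\section{Merging BOSS representations of de Bruijn graphs}\label{s:dbg}

\subsection{Building the BOSS representation of the union}

Let $G_0$ and $G_1$ be the input graphs, and take their $q=2$ pseudoforests. The last $k-1$ symbols of the parent of a node are the first $k-1$ symbols of that node. By induction, the first $k$ symbols of $\str(x)$ are the $k$-mer of $x$ reversed. Hence the $k$-blocks are the nodes of the union graph, in colexicographic order. Two edges with the same label have the same destination iff their sources are in the same $(k-1)$-block.

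We list $K_k$ and $K_{k-1}$ side by side. A $k$-block has at most one node from each graph. We merge their sorted lists of labels, remove duplicates, and drop $\$$ unless it is the only symbol left. We append the result to $W_{01}$ and mark its end in $\last_{01}$. An entry $c\ne\$$ is marked in $W^-_{01}$ iff it is the first $c$ in the current $(k-1)$-block. To test this we remember, for each symbol, the last $(k-1)$-block in which it appeared. This final scan is the one of~\cite{ELM}, and takes $\Oh(m)$ time and $\Oh(\sigma)$ words. Theorem~\ref{t:core} and Lemma~\ref{l:trade} now give our main result.

\begin{theorem}\label{t:dbg}
Two succinct de Bruijn graphs of order $k$, with $n$ nodes and $m$ edges in total, can be merged in $\Oh(m)$ time using $\Oh(n/\log^{1/12}n)$ bits of working space. The output arrays are written from left to right. For constant $\sigma$ and any $1\le\tau\le n$, they can also be merged in $\Oh(\tau m)$ time and $\Oh(n/\tau+\sqrt n\log n)$ bits.\qed
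\end{theorem}

\subsection{A time-space lower bound}

Consider a deterministic algorithm with $M\ge\log n$ bits of memory, registers included, that writes $W_{01}$ from left to right and cannot read it back. We only count its {\em probes}. A probe reads $\Oh(\log n)$ consecutive bits of an input array, or asks a $\rank$ or $\sel$ query on one. We show that such an algorithm has to compute prefix parities in a scattered order, and then apply the method of Borodin and Cook~\cite{BC}.

Let $\ell=2^\mu$, and use the alphabet $\mathtt0<\mathtt1<\mathtt a<\mathtt b<\mathtt e$. For $0\le i<\ell$ let $\id(i)$ be the $\mu$-bit expansion of $i$, most significant bit first, written with $\mathtt a$ and $\mathtt b$ and followed by $\mathtt e$. Given bits $x_0,\ldots,x_{\ell-1}$, let $y_i=x_0\oplus\cdots\oplus x_i$ and $y_{-1}=0$. Define
$$
\omega(y)=\id(0)\,y_0\,\id(1)\,y_1\cdots\id(\ell-1)\,y_{\ell-1},
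$$
$$
B=\mathtt1\,\omega(\bar y),\qquad B_0=\mathtt{a0}\,\omega(y),\qquad B_1=\mathtt{b0}\,\omega(y),
$$
where $\bar y$ is the complement of $y$. Let $k=|B_0|$, and for $g=0,1$ let $G_g$ be the graph of $\{B,B_g\}$. The nodes are the padded prefixes of these strings, so each graph is a trie and $n,m=\Theta(\ell\mu)$.

\begin{lemma}\label{l:hard}
The answer to any probe is determined by $\Oh(\log n)$ of the bits $x_i$, whose indices depend only on the probe. The array $W_{01}$ has a fixed length and ends with $\ell$ triples, one for each $i$ in the colexicographic order of the strings $\id(i)$. The middle symbol of the triple of $i$ is $y_i$.
\end{lemma}

\begin{proof}
The two strings of $G_g$ carry complementary bits. So for every $1\le i\le\ell$, bit $\beta$, and prefix $\rho$ of $\id(i)$ (empty if $i=\ell$), exactly one node ends with $\id(i-1)\beta\rho$. The remaining nodes do not depend on $x$. None of these endings is a suffix of another one or of a remaining node, so they determine the order of the nodes independently of $x$. The outgoing labels are fixed too, except at the nodes ending with $\mathtt e$, which come last.

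Two nodes end with $\id(i)$, and in the first one $\id(i)$ is preceded by $\mathtt0$. If $y_{i-1}=0$ this node is a prefix of $B_g$ and its outgoing label is $y_i=x_i$. Otherwise it is a prefix of $B$ and its label is $\bar y_i=x_i$. The second node has label $\bar x_i$. So $W^-$ and $\last$ are fixed, and $W$ is a fixed string followed by the pairs $x_i\bar x_i$ in a fixed order. A $\rank$ or $\sel$ query depends on at most one pair, which proves the first claim.

In the union three nodes end with $\id(i)$, each with one outgoing edge. In the prefixes of $B_0$ and $B_1$ the string $\id(i)$ is preceded by $y_{i-1}$, and in the prefix of $B$ by its complement. So the middle node is a prefix of $B_0$ or of $B_1$, and its label is $y_i$.
\end{proof}

\begin{theorem}\label{t:lower}
If an algorithm as above merges de Bruijn graphs over five letters with at most $T$ probes, then $TM=\Omega(n^2/\log^3n)$ on the graphs just defined. In particular, $\Oh(m)$ time requires $\Omega(n/\log^3n)$ bits.
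\end{theorem}

\begin{proof}
Let each probe reveal the at most $w=\Oh(\log n)$ bits $x_i$ on which it depends, and set $Q=\lfloor\ell/4w\rfloor$. Let $\gamma$ be the least power of two larger than $2(M+\mu)$, so $\gamma=\Oh(M)$. If $\gamma>\ell$ the bound is immediate: $y_{\ell-1}$ depends on all bits, so $T\ge\ell/w$. Otherwise divide the triples into $\ell/\gamma$ batches of $\gamma$ consecutive triples. The indices in a batch share their lowest $\mu-\log\gamma$ bits, so they form an arithmetic progression with difference $\ell/\gamma$. A batch therefore determines the parities of $\gamma-1$ disjoint intervals of $x$, each of length $\ell/\gamma$.

Choose $x$ uniformly at random. Fix a batch and a memory state, and run the algorithm from that state for at most $Q$ probes. At most $\ell/4$ bits are revealed, so at most $\gamma/4$ intervals are completely revealed. Given the revealed bits, the parities of the other intervals, at least $\gamma/2$ of them, are uniform and independent. The probability that the output of this run starts with the correct batch is thus at most $2^{-\gamma/2}$.

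There are at most $2^M\ell<2^{\gamma/2}$ choices of the state and the batch. Hence for some $x$ no batch can be written within $Q$ probes, from any state. On this input $T\ge Q\ell/\gamma=\Omega(\ell^2/(M\log n))$, and $\ell=\Theta(n/\log n)$.
\end{proof}

For constant $\sigma$, the second bound of Theorem~\ref{t:dbg} has $TM=\Oh(n^2)$ whenever $\sqrt n\log n\le M\le n$. It is therefore optimal in this whole range up to a factor $\Oh(\log^3n)$. The hard instances have $k=\Theta(n)$, and we make no claim for small $k$.

\subsection{Comparison with the state of the art}

The algorithms of~\cite{MAB,ELM} refine the order of all nodes once for each symbol of the $k$-mers, and store that order. We remove the factor $k$ from the time, and lower the space from $4n$ to $o(n)$ bits. The algorithm of~\cite{ELM} keeps one advantage: it only scans its input, which can then stay on disk, while we need random access.

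Running times independent of the length of the matches were known for related problems. The BWTs of strings can be merged in linear time and compact space~\cite{BCKM}. Prezza and Rosone~\cite{PR} compute their interleaving in $\Oh(n\log\sigma)$ time and $o(n\log\sigma)$ bits, on top of an $n$-bit output array. For a single graph, Alanko et al.\ compute the longest common suffix ($\LCS$) array of a spectral BWT in linear time when $\sigma$ is constant~\cite{ABP}, and the LCP array of a Wheeler pseudoforest in $\Oh(n\log\sigma)$ time and bits~\cite{ACC}. Phase~1 belongs to this line of work. Phases~2 and~3 are what allows us to do without the array that these algorithms fill in.

\subsection{Merging colored and variable order representations}

In a colored graph each edge has a row in a binary color matrix. If there are $c_{01}$ colors in total, the final scan writes the row of each new edge from the rows of the one or two edges it comes from, in $\Oh(c_{01})$ time.

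The variable order representation~\cite{BBG} also stores the $\LCS$ of consecutive nodes. This is $h-1$, where $h$ is the level of the cut of $K_k$ between them. Here, as in~\cite{ELM}, we let the output reside in read-write memory. A preliminary scan gives its size. The arrays $W^-_{01}$ and $\last_{01}$ take at least $n$ bits together. We temporarily use this area for the bitvector $P_0$ of $K_k$, restricted to positions $1,\ldots,n$, and build a rank directory for it. One enumeration then writes $h-1$, for each cut of level $1\le h\le k$, in the position of the $\LCS$ array given by the rank of that cut. Finally we compute the three BOSS arrays.

\begin{theorem}
With $\Oh(n/\log^{1/12}n)$ bits of working space we can merge two colored de Bruijn graphs in $\Oh(m\,c_{01})$ time and, with read-write output, compute the variable order representation of the union of two de Bruijn graphs in $\Oh(m)$ time.\qed
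\end{theorem}

\section{Merging Wheeler graphs via extreme strings}\label{s:wheeler}

Let $\Au_0$ and $\Au_1$ be Wheeler automata with state sets $V_0$ and $V_1$, and with $n$ states and $m$ edges in total. The {\em union automaton} $\ua$ is obtained by identifying their initial states into one state $s$. A {\em Wheeler C-order} is an order that makes $\ua$ a Wheeler automaton and extends both input orders~\cite{ELM}.

Let $x^-$ and $x^+$ be the strings of state $x$ in the pseudoforests given by $p^-$ and $p^+$. These are the infimum and supremum strings used in~\cite{KOP,ACC}. Both are nondecreasing along each automaton, so for every edge $(x,y)$ with label $c$
\begin{equation}\label{eq:edge}
y^-\preceq c\,x^-\qquad\text{and}\qquad c\,x^+\preceq y^+ .
\end{equation}
By induction, the label of any path from the initial state to $x$, reversed and padded with $\$$'s, lies between $x^-$ and $x^+$. In particular $x^-\preceq x^+$.

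Call $x$ {\em rigid} if $x^-=x^+$. A rigid state is reached by exactly one word, which is determined by its string. A {\em rigid class} is the set of all rigid states, in both automata, with a given string. The two initial states form a rigid class. By~\eqref{eq:edge} and the definition of $y^-$ and $y^+$, a noninitial state $y$ is rigid iff all its predecessors lie in one rigid class.

\begin{definition}
The two automata are {\em separated} if $u^+\preceq v^-$ or $v^+\preceq u^-$ for all $u\in V_0$ and $v\in V_1$.
\end{definition}

\begin{lemma}\label{l:separated}
If $\ua$ has a Wheeler C-order, then $\Au_0$ and $\Au_1$ are separated.
\end{lemma}

\begin{proof}
Let $u\le v$ in the C-order come from different automata, where $s$ belongs to both. We prove by induction on $h$ that $u^+[1,h]\preceq v^-[1,h]$. This is clear if $u=s$. Otherwise $u<v$, and $\lambda(u)\le\lambda(v)$ by~\eqref{eq:wA}. If the labels differ we are done. If they are equal then $p^+(u)\le p^-(v)$, since otherwise~\eqref{eq:wB} gives $v\le u$. We apply the inductive hypothesis to these two predecessors.
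\end{proof}

\subsection{The merging algorithm}

We merge the two lists of states according to the key $(x^-,x^+)$, compared lexicographically, with ties in favor of $\Au_0$. This is possible because the keys are nondecreasing in each list. The automata are separated iff
\begin{equation}\label{eq:star}
x^+\preceq y^-\quad\text{whenever $x$ precedes $y$ and they come from different automata.}
\end{equation}
Indeed, \eqref{eq:star} clearly implies separation. Conversely, if $x$ precedes $y$ and $y^+\preceq x^-$, then $x^-=y^-=y^+$, and the order of the keys gives $x^+\preceq y^+=y^-$.

If~\eqref{eq:star} fails we report that there is no Wheeler C-order. Otherwise we divide the merged list into {\em groups}: each rigid class, which is contiguous in the list, is a group, and every other state is a group by itself. Let $\ua'$ be the automaton obtained by collapsing each group into a state and removing duplicate edges. A group is final if it contains a final state.

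\begin{lemma}\label{l:quotient}
If~\eqref{eq:star} holds, then $\ua'$ with the order of the groups is a Wheeler automaton recognizing the same language as $\ua$.
\end{lemma}

\begin{proof}
Every path of $\Au_0$ or $\Au_1$ maps to a path of $\ua'$. Conversely, we show by induction that a word reaching a group in $\ua'$ reaches every state of that group in its own automaton. This holds for the empty word. Suppose that $\alpha c$ reaches $Y$ through an edge from $X$, which comes from an edge $(x,y)$. Then $\alpha$ reaches $x$, so $\alpha c$ reaches $y$. If $Y$ has other states it is a rigid class, and all of them are reached by the same word as $y$. Hence the languages are equal.

The initial group comes first and is the only one of in-degree zero. Condition~\eqref{eq:wA} holds because the key of a state starts with its label. Suppose that~\eqref{eq:wB} fails. Then there are edges $(x,y)$ and $(v,w)$ with the same label $c$, such that the group of $x$ precedes that of $v$ and the group of $w$ precedes that of $y$. These edges cannot belong to the same input automaton, which is Wheeler. So~\eqref{eq:star} applies to both pairs, and together with~\eqref{eq:edge} it gives
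$$
y^-\preceq c\,x^-\preceq c\,x^+\preceq c\,v^-\preceq c\,v^+\preceq w^+\preceq y^- .
$$
All these strings are equal. Hence $x$ and $v$ are in the same rigid class, a contradiction.
\end{proof}

\subsection{Implementation details and analysis}

We apply Theorem~\ref{t:core} with $k$ equal to the total size of the four pseudoforests given by $p^-$ and $p^+$ in the two automata. We run four copies of the listing, one for each pseudoforest. A copy returns, for each successive node of its pseudoforest, the index of its block. These integers compare as the strings do, so we can merge the states and find the groups in $\Oh(m)$ time. Since $x^+$ is nondecreasing in each list, to test~\eqref{eq:star} it suffices to compare each state with the last state taken from the other list.

A group $X$ is an interval of states in each automaton. We scan its outgoing edges, spending constant time on each. If $X$ is rigid, the targets $y$ with $p^-(y),p^+(y)\in X$ are rigid, and those with the same label lie in one group. In all other cases the target is not rigid and is a group by itself. Within each automaton the targets with a given label are met in nondecreasing order. So with $\Oh(\sigma)$ words we can compute, for each label $c$ leaving $X$, the number of edges of $\ua'$ with that label. We also note whether some target with label $c$ has its smallest predecessor before $X$. We list these labels in increasing order with a trie of $r$-bit masks of depth $D$. This lets us append the entries of $X$ to $L$, to $O$ and to the bitvector of final states.

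The array $I$ consists of a $1$ for the initial state, followed by one segment per label. We write each segment from left to right with its own cursor. As $\ua'$ is Wheeler, each edge with label $c$ enters either the same group as the previous one, or the next group. The former happens iff it is the first such edge out of $X$ and some target with label $c$ has a predecessor before $X$. This determines the segment. A preliminary run of the whole procedure tests~\eqref{eq:star} and computes the lengths of the segments and the label counts. With Lemmas~\ref{l:separated} and~\ref{l:quotient} we obtain the following result.

\begin{theorem}\label{t:wheeler}
Given the succinct representations of two Wheeler automata with $n$ states and $m$ edges in total, our algorithm either reports correctly that $\ua$ has no Wheeler C-order, or writes the succinct representation of a Wheeler automaton that recognizes the union language and is no larger than $\ua$. It takes $\Oh(m)$ time and $\Oh(n/\log^{1/12}n)$ bits of working space.\qed
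\end{theorem}

\section{Hardness of computing a Wheeler C-order}\label{s:seth}

The existence of a Wheeler C-order can be decided in $\Oh(m^2)$ time~\cite{ELM}. We now show that this is essentially optimal. In the Orthogonal Vectors problem we are given $\alpha_1,\ldots,\alpha_N,\beta_1,\ldots,\beta_N\in\{0,1\}^d$, and ask whether some $\alpha_i$ is orthogonal to some $\beta_j$. Under SETH, for every $\varepsilon>0$ there is a constant $\kappa$ such that the problem cannot be solved in $\Oh(N^{2-\varepsilon})$ time for $d=\kappa\log N$~\cite{Wil}. Our reduction is similar in spirit to Bringmann's reduction for the Fr\'echet distance~\cite{Bri}.

We build two automata over $\{\mathtt a<\mathtt b\}$ in which all states are final. Each has an ordered list of {\em heads}. The first head is $s$, and the others are entered by an $\mathtt a$-edge from $s$. From each head $x$ starts a path of $d+4$ edges labeled $\mathtt b$, through new states $x^{(1)},\ldots,x^{(d+4)}$.

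For each {\em color} $c\in\{1,\ldots,d+4\}$, one automaton has some {\em links} and the other has some {\em points}. A link is a pair of heads $x<x'$, and links of the same color share at most an endpoint and do not otherwise overlap. It contributes a new state entered by $\mathtt a$-edges from $x^{(c)}$ and $x'^{(c)}$. A point is a head $x\neq s$, and contributes a new state entered by an $\mathtt a$-edge from $x^{(c)}$.

Order the states as follows: first the heads, then the states of links and points by color and position, then the states $x^{(c)}$ by $c$ and head. The $\mathtt a$-states precede the $\mathtt b$-states, and no two edges with the same label cross. So both automata are Wheeler.

\begin{lemma}\label{l:links}
The union automaton has a Wheeler C-order iff the two lists of heads can be interleaved, with $s$ first, so that no point lies between the ends of a link of the same color.
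\end{lemma}

\begin{proof}
In a C-order, $x<y$ implies $x^{(c)}<y^{(c)}$ by~\eqref{eq:wB}. If a point lay between the ends of a link of its color, then by~\eqref{eq:wB} its state would have to both follow and precede the state of the link. Conversely, given an interleaving, order $\ua$ by the rule above. Place the state $s^{(c)}$ of $\Au_0$ just before that of $\Au_1$. The links and points of each color do not overlap, so again no two edges with the same label cross.
\end{proof}

\begin{theorem}\label{t:seth}
Unless SETH fails, for no $\varepsilon>0$ can we decide in $\Oh(m^{2-\varepsilon})$ time whether the union of two Wheeler automata has a Wheeler C-order. This holds even for acyclic automata over two letters.
\end{theorem}

\begin{proof}
Let the heads of $\Au_0$ be $s<z_0<u_1<z_1<\cdots<u_N<z_N$, and those of $\Au_1$ be $s<v_0<\cdots<v_N$. The links and points are the following.
\begin{center}
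\begin{tabular}{lll}
color & links & points\\\hline
$c\le d$ & $(v_{j-1},v_j)$ for each $j$ with $\beta_j[c]=1$ & each $u_i$ with $\alpha_i[c]=1$\\
$d+1$ & $(v_0,v_N)$ & all $z_i$\\
$d+2$ & $(s,z_0)$ and all $(u_i,z_i)$ & $v_0$\\
$d+3$ & all $(z_{i-1},u_i)$ & $v_N$\\
$d+4$ & $(s,v_N)$ & $z_N$
\end{tabular}
\end{center}
Consider an interleaving as in Lemma~\ref{l:links}. Colors $d+2$ and $d+4$ give $z_0<v_0$ and $v_N<z_N$. Color $d+1$ then gives $z_{i-1}<v_0<v_N<z_i$ for some $i$. Colors $d+2$ and $d+3$ give $v_0<u_i<v_N$, so $v_{j-1}<u_i<v_j$ for some $j$. By the first $d$ colors, $\alpha_i$ and $\beta_j$ are orthogonal.

Conversely, let $\alpha_i$ and $\beta_j$ be orthogonal. Place $v_0,\ldots,v_{j-1}$ between $z_{i-1}$ and $u_i$, and $v_j,\ldots,v_N$ between $u_i$ and $z_i$. The only head of $\Au_0$ between $v_0$ and $v_N$ is $u_i$, so the first $d+1$ colors are satisfied. The positions of $v_0$ and $v_N$ satisfy the other three.

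The automata have $\Oh(Nd)$ edges and are built in $\Oh(Nd)$ time. An $\Oh(m^{2-\varepsilon})$ time algorithm would thus solve Orthogonal Vectors in $\Oh(N^{2-\varepsilon/2})$ time for every $d=\Oh(\log N)$.
\end{proof}

\end{document}
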